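# Accurate Attack-Resilient State Estimation Requires Exponential Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks how much memory a state estimator needs when $\rho$ of its $m$ sensors are attacked. Many resilient estimators run a bank of $\binom m\rho$ observers, and several smaller architectures have been proposed to replace the bank. We show that no small architecture can retain its accuracy. For every $K$, there is an open set of stable systems with three states on which any estimator whose $\mathcal H_\infty$ error is within a factor $K$ of the optimum must store more than $\binom{\lfloor (m-1)/2\rfloor}{\rho}$ real numbers or bits. This is about $2^{m/2}$ when a quarter of the sensors are attacked. Systems with nine states give the same bound, up to a polynomial factor, for the $\mathcal H_2$ and $\ell_1$ errors. The bound uses no complexity assumption and covers nonlinear, time-varying estimators with unlimited computation. Conversely, a suitably tuned bank is nearly optimal in $\mathcal H_2$ and $\mathcal H_\infty$. The $\mathcal H_\infty$ bound matches its size up to a factor $2^{O(\rho)}$ when $m\ge4\rho$.

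**Index Terms.** Secure state estimation, sparse sensor attacks, estimator order, memory lower bounds, robust control.

## I. Introduction

Estimators in power grids, vehicles, and industrial plants must tolerate corrupted sensors while running on limited hardware. Without attacks, accuracy costs little memory: the Kalman filter and the central $\mathcal H_\infty$ filter have only as many states as the plant. This paper studies whether anything similar is true under attack.

The existence of resilient estimators is well understood. Fawzi et al. show that exact recovery from $\rho$ attacked sensors requires observability after the removal of any $2\rho$ sensors [1]. Nakahira and Mo show that the corresponding detectability condition characterizes bounded error in the $\mathcal H_2$, $\mathcal H_\infty$, and $\ell_1$ senses [2]. Their estimator runs one observer for every set of $m-\rho$ sensors. Banks of this kind also appear in [3], [4], and in minimax multiple-model estimation [5].

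Much work aims to remove the bank. Shoukry et al. let the observers share one state equation, which reduces the memory from exponential to linear in $m$ [6]. Lee et al. use one partial observer per sensor [7]. Liu et al. split the Kalman filter into per-sensor filters [8], and Pajic et al. store a finite window of data [9]. These methods keep the error bounded under their assumptions, but they do not guarantee an error close to the best achievable one. The known obstacles concern running time and are conditional. State reconstruction is NP-hard [10], as is unique decoding of binary codes under randomized reductions [11]. Such results do not restrict memory, and reconstruction is easy when the plant has distinct eigenvalues [10]. We know of no earlier exponential lower bound on the memory of a resilient estimator.

In this paper, we prove such a bound. Every design method that stays within *any* dimension-dependent factor of the optimal error needs exponential memory. This holds for plants with at most nine states and distinct eigenvalues, even if every single sensor observes the whole state. The bound does not say that bounded error needs large memory, which would contradict [6], [7]. It says that all small architectures lose an unbounded factor in accuracy.

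The proof constructs a low-order plant whose sensor subsets have exponentially many different lightly damped zeros. It then combines the indistinguishability argument of [1], [2] with an indexing argument from communication complexity [12]. Real-valued memory is handled topologically, in the spirit of [13], using Gromov's waist inequality [14], [15].

## II. Preliminary

### A. Notations

Signals vanish at negative times, and $x(t_1:t_2)$ is the restriction of $x$ to $t_1\le t\le t_2$. The norms $\|x\|_1$, $\|x\|_2$, and $\|x\|_\infty$ are taken over all times and entries, and $|\cdot|$ is the Euclidean norm. The number of entries of $a$ that are not identically zero is $\|a\|_0$. A subscript $\mathcal I$ selects the sensors in $\mathcal I$. We write $z^{-1}$ for the unit delay, $*$ for convolution, and $M=\binom m\rho$.

### B. System Norms

For a causal linear time-invariant (LTI) system $G$ with impulse response $g$, let $\|G\|_\Sigma=\sum_{t,i,j}|g_{ij}(t)|$. This norm is submultiplicative. It bounds the induced $\ell_p\to\ell_q$ norm for
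$$(p,q)=(2,2),\ (2,\infty),\ (\infty,\infty).\tag{1}$$
These pairs correspond to the $\mathcal H_\infty$, $\mathcal H_2$, and $\ell_1$ criteria.

### C. The Waist Inequality

Let $\mathbb G_n$ be the standard Gaussian measure and $\mathbb B^n$ the closed Euclidean unit ball in $\mathbb R^n$.

**Lemma 1** (Gromov [14]; see [15, Theorem 1.1]). *Let $1\le d\le n$. Every continuous map $\mathbb R^n\to\mathbb R^d$ has a fiber $\mathcal Z$ such that $\mathbb G_n(\mathcal Z+h\mathbb B^n)\ge\mathbb G_d(h\mathbb B^d)$ for all $h>0$.*

## III. Problem Formulation

We use the model of [2]:
$$x(t+1)=Ax(t)+Bw(t),\qquad y(t)=Cx(t)+Dw(t)+a(t),\qquad x(0)=0.\tag{2}$$
Here $x(t)\in\mathbb R^n$, $y(t)\in\mathbb R^m$, $w$ is the disturbance, and $a$ is the attack. An estimator computes $\hat x(t)$ from $y(0:t-1)$. With $e=x-\hat x$ and $(p,q)$ as in (1), its worst-case error is
$$\gamma=\sup\{\|e\|_q:\ \|w\|_p\le1,\ \|a\|_0\le\rho\}.$$
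The estimator is *$\epsilon$-resilient* if $\gamma<\epsilon$. Let $\gamma^*$ be the infimum of $\gamma$ over all estimators. The system is *$2\rho$-detectable* if $(A,C_{\mathcal K})$ is detectable whenever $|\mathcal K|=m-2\rho$.

**Definition 1.** An estimator has *memory $(d,b)$* if, for every $T$, there are a continuous map $\Phi_T:\mathbb R^{mT}\to\mathbb R^d$ and an arbitrary map $\Psi_T:\mathbb R^{mT}\to\{0,1\}^b$ with the following property. The estimates $\hat x(t)$, $t\ge T$, depend on $y(0:T-1)$ only through the values of $\Phi_T$ and $\Psi_T$.

This covers every recursion with $d$ continuously updated real states and $b$ logic bits. The output map is unrestricted and may solve any combinatorial problem. Observer banks, finite-window decoders, and linear filters followed by arbitrary decoders all have this form.

Some restriction on $\Phi_T$ is needed, since a discontinuous map can pack all data into one real number. Any algorithm implemented in finite precision is covered with $d=0$.

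We ask which memory allows $\gamma\le K\gamma^*$. Section IV-A gives a lower bound, and Sections IV-B and IV-C give an upper bound.

## IV. Necessary and Sufficient Memory for Accurate Estimation

### A. Necessary Memory

**Theorem 1.** *Let $\rho\ge1$ and $K\ge1$, and take either of the following settings.*

*(i) $(p,q)=(2,2)$, $m\ge2\rho+1$, $n=3$, and*
$$k=\left\lfloor\frac{m-1}2\right\rfloor,\qquad N=\binom k\rho .$$

*(ii) $(p,q)$ is any pair in (1), $m\ge2\rho+2$, $n=9$, and*
$$k=\left\lfloor\frac m2\right\rfloor-1,\qquad N=\left\lceil\frac{\binom k\rho}{\rho(k-\rho)+1}\right\rceil .$$

*Then there are $\epsilon>0$ and a nonempty open set of systems $(A,B,C,D)$, with $A$ strictly stable and $D$ of full row rank, such that:*

1. *every system in the set has an $\epsilon$-resilient estimator;*
2. *no system in the set has a $K\epsilon$-resilient estimator with memory $(N,N)$.*

*In setting (ii), one set serves all three pairs.*

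The proof is in Section V. Randomization does not remove the obstruction for digital estimators, as shown in Appendix B.

**Proposition 1.** *In either setting, there are $\epsilon>0$ and a system with an $\epsilon$-resilient estimator for which the following holds. If a randomized estimator has memory $(0,b)$ for every value of its seed, and $b\le N/6$, then $\sup_{w,a}\mathbb E\|e\|_q\ge K\epsilon$.*

### B. A Nearly Optimal Bank

For comparison, we tune the bank of [2] with standard filters [16]. Assume that $m>2\rho$ and that $D$ has full row rank. Define
$$\Gamma=\sup\|x(0:t)\|_q,\tag{3}$$
where the supremum runs over all $t$, all sets $\mathcal K$ of $m-2\rho$ sensors, and all $w$ such that $\|w\|_p\le1$ and $(Cx+Dw)_{\mathcal K}=0$ on $[0,t-1]$. For $p=2$, the bank has two parts.

*1) Local estimation.* For each set $\mathcal I$ of $m-\rho$ sensors, run the Kalman predictor. Track the least energy $J^{\mathcal I}(t)$ of a disturbance that would produce $y_{\mathcal I}(0:t-1)$ without attack. If $q=2$, also run the central $\mathcal H_\infty$ predictor at level $2\Gamma$.

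*2) Global fusion.* Call $\mathcal I$ *valid* if $J^{\mathcal I}(t)\le1$. If $q=\infty$, output the Kalman estimate of any valid set. If $q=2$, output the average of the $\mathcal H_\infty$ estimates of the valid sets.

### C. Accuracy and Size of the Bank

**Theorem 2.** *Under these assumptions, $\Gamma\le\gamma^*$. If $\Gamma<\infty$, then:*

1. *for $q=\infty$, we have $\gamma^*\le2\Gamma$;*
2. *for $(p,q)=(2,\infty)$, the bank has memory $((n+1)M,0)$ and $\gamma\le2\Gamma$;*
3. *for $(p,q)=(2,2)$, the bank has memory $((2n+1)M,0)$ and $\gamma\le4\Gamma\sqrt{1+\ln M}$.*

The ideas in Theorem 2 are known. The factor two is standard in optimal recovery [17], and the logarithmic cost of averaging is from [2]. Appendix A gives a complete proof.

**Corollary 1.** *Fix a pair in (1) and any function $F\ge1$. Suppose a design method achieves $\gamma\le F(n,m,\rho)\gamma^*$ on every $2\rho$-detectable system. For $\rho=\lfloor m/4\rfloor$, it uses memory $d+b\ge2^{m/2}/\mathrm{poly}(m)$ on some system with nine states. This remains true if the method need only handle systems that have distinct eigenvalues and are observable from each single sensor.*

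*Proof.* Apply Theorem 1(ii) with $K=F(9,m,\rho)$. Stable systems are $2\rho$-detectable. The two additional properties hold on a dense set of systems, which meets the open set of the theorem. ∎

**Corollary 2.** *Let $(p,q)=(2,2)$, $m\ge4\rho$, and $K\ge4\sqrt{1+\ln M}$. Consider the $2\rho$-detectable systems with three states and $D$ of full row rank. The least memory $d+b$ that suffices for $\gamma\le K\gamma^*$ on each of them lies between $4^{-\rho}\binom m\rho$ and $7\binom m\rho$.*

*Proof.* In setting (i), $k-\rho+1\ge m/4$, so $N\ge4^{-\rho}M$. The upper bound follows from Theorem 2, since $\gamma^*<\infty$ by [2]. ∎

The required memory is therefore $\Theta(m^\rho)$ for fixed $\rho$, and $\binom m\rho^{1+o(1)}$ for $\rho=o(m)$.

## V. Proof of the Memory Lower Bound

In the system below, two blocks of sensors read the same large signal, and one further sensor reads a filtered version of it. If the same $\rho$ positions $S$ are ignored in both blocks, one component of the signal can be recovered only by inverting the filter. The inverse is a lightly damped resonator whose frequency depends on $S$.

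The attacker first shows a signal that could have excited any of these resonators. Only later does it reveal $S$, by making the two blocks disagree there. To decide which block is lying, the estimator must have kept the state of resonator $S$.

### A. The System

Let $\mu=1$ in setting (i) and $\mu=2$ in setting (ii), so that $m\ge2k+\mu$ and $k\ge\rho$. Throughout, $S$ denotes a subset of $\{1,\dots,k\}$ of size $\rho$, unless stated otherwise.

*1) Frequencies.* Given distinct nonzero reals $\alpha_1,\dots,\alpha_k$ and a real $\nu$, put
$$c_S=\sum_{i\in S}\alpha_i,\qquad\delta_S=\sum_{i\in S}\alpha_i^2-\nu .$$
Call $S$ *admissible* if $\mu=1$ or $\delta_S=0$. We need $|c_S|\le1/2$ for all $S$, and a family $\mathcal G$ of $N$ admissible sets with distinct $c_S$.

For $\mu=1$, take $\alpha_i=2^{-i-1}$ and $\nu=0$.

For $\mu=2$, take $\alpha_i=\sqrt{i+\eta}/(2\rho\sqrt{k+1})$ with $\eta\in[0,1]$. Then $\sum_{i\in S}\alpha_i^2$ takes only $\rho(k-\rho)+1$ values. We let $\nu$ be a most frequent value, which gives at least $N$ admissible sets. If $S\ne S'$, let $i_0$ be the least element of their symmetric difference. The function $c_S-c_{S'}$ of $\eta$ is analytic on $(-i_0,\infty)$, and its derivative is unbounded near $-i_0$. It therefore has finitely many zeros in $[0,1]$. We choose $\eta$ outside all these zeros.

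Let $\theta_S=\arccos c_S\in[\pi/3,2\pi/3]$. Let $\Delta\in(0,1]$ be a lower bound on $|c_S-c_{S'}|$ for distinct $S,S'\in\mathcal G$.

*2) A Reed–Solomon subspace.* Define
$$\mathcal U=\Big\{u\in\mathbb R^k:\ \sum_i\alpha_i^ju_i=0\ \text{ for }0\le j\le\rho-2\Big\}$$
and the functionals
$$\ell_0(u)=\sum_i\alpha_i^{\rho-1}u_i,\qquad\ell_1(u)=\sum_i\alpha_i^{\rho}u_i,\qquad\ell_2(u)=2\sum_i\alpha_i^{\rho+1}u_i-\nu\ell_0(u).$$
Vandermonde matrices are nonsingular. Hence a nonzero element of $\mathcal U$ has at least $\rho$ nonzero entries, and the elements supported on $S$ form a line.

Let $\phi^S_i=\prod_{j\in S\setminus\{i\}}(\alpha_i-\alpha_j)^{-1}$ for $i\in S$, and $\phi^S_i=0$ otherwise. Expand the partial fraction identity
$$\sum_{i\in S}\frac{\phi_i^S}{\zeta-\alpha_i}=\prod_{i\in S}\frac1{\zeta-\alpha_i}$$
in powers of $1/\zeta$. This shows that $\phi^S$ spans that line and that
$$\ell_0(\phi^S)=1,\qquad\ell_1(\phi^S)=c_S,\qquad\ell_2(\phi^S)=c_S^2+\delta_S.\tag{4}$$
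Let $\Lambda\ge1$ bound all $|\phi^S|$. None of these choices depends on $K$.

*3) Dynamics.* Fix an integer $\tau\ge2$, and put
$$r=1-1/\tau,\qquad H_0=1+r^2z^{-2},\qquad H_1=2rz^{-1}.$$
For a signal $u$ with values in $\mathcal U$, define
$$\mathsf Qu=H_0\ell_0(u)-H_1\ell_1(u),\qquad
\mathsf Pu=\begin{cases}\mathsf Qu,&\mu=1,\\ H_0^2\ell_0(u)-2H_0H_1\ell_1(u)+H_1^2\ell_2(u),&\mu=2.\end{cases}$$

The disturbance is $w=(w^u,v,w^Q,w^s)$, with blocks of sizes $k,k,1,m$. Let $u=2\tau\Pi w^u$, where $\Pi$ is the orthogonal projection onto $\mathcal U$. Before sensor noise and attack, the readings are
$$y_i=u_i+v_i,\qquad y_{k+i}=u_i-v_i\quad(1\le i\le k),\qquad y_{2k+1}=\mathsf Pu,\tag{5}$$
and, if $\mu=2$, also $y_{2k+2}=\mathsf Qu+w^Q$. Any remaining sensor reads zero. The noise $\sigma w^s$ is added to $y$, where $\sigma>0$ is fixed in Lemma 2.

The state $x(t)$ lists the numbers $\ell_j(u(t-s))$ for $0\le j\le\mu$ and $1\le s\le2\mu-j$, starting with $x_1(t)=\ell_0(u(t-1))$. This is a system of the form (2), with $n=3$ or $n=9$. The matrix $A$ is nilpotent, and $D$ has full row rank. We call it $\Sigma_\tau$.

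By (4), every scalar signal $\xi$ satisfies $\mathsf Q(\xi\phi^S)=Q_S\xi$ and $\mathsf P(\xi\phi^S)=P_S\xi$, where
$$Q_S=1-2rc_Sz^{-1}+r^2z^{-2},\qquad
P_S=\begin{cases}Q_S,&\mu=1,\\Q_S^2+4r^2\delta_Sz^{-2},&\mu=2.\end{cases}$$
In particular, $P_S=Q_S^\mu$ for admissible $S$. The impulse response of $Q_S^{-\mu}$ is $r^tg_\mu(t)$, where, with $\theta=\theta_S$,
$$g_1(t)=\frac{\sin((t+1)\theta)}{\sin\theta},\qquad
g_2(t)=(g_1*g_1)(t)=\frac{g_1(t)-(t+1)\cos((t+2)\theta)}{2\sin^2\theta}.\tag{6}$$
Since $\sin^2\theta\ge3/4$, we have $|g_\mu(t)|\le2(t+1)^{\mu-1}$.

### B. Proof of Theorem 1

We use three lemmas, proved in Sections V-C to V-E. The first shows that the optimal error stays bounded as $\tau$ grows.

**Lemma 2.** *There is an integer $\kappa$, independent of $\tau$, with the following property for $\sigma=1/(\kappa\tau^2)$. For every set $\mathcal K$ of $m-2\rho$ sensors, some stable, strictly causal LTI filter of $y_{\mathcal K}$ estimates $x$ so that, without attack, the map from $w$ to the error has $\|\cdot\|_\Sigma\le\kappa$.*

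The second lemma turns a forgotten part of the past into a large error. Fix an integer $T\ge1$ and a real $L\ge1$, and put
$$\chi_0=\frac1{8LT^2\Lambda},\qquad\chi=\chi_0\tau^{(1-\mu)/2}.$$
For a real signal $f$ supported on $[0,T-1]$, let
$$Z_S(f)=\sum_tf(t)e^{-\mathrm i\theta_St}.$$
Let $Y(f)$ be the measurement record on $[0,T-1]$ in which sensor $2k+1$ reads $\chi r^tf(t)$ and all other sensors read zero.

**Lemma 3.** *Let $\tau\ge200TL$. Let $f^+,f^-$ be supported on $[0,T-1]$, with $\|f^+\|_1$, $\|f^-\|_1$, and $\|f^+-f^-\|_1$ at most $L$. Suppose that $|Z_S(f^+-f^-)|\ge1/7$ for some admissible $S$. Then $\Sigma_\tau$ has two runs, with $\|w^\pm\|_2\le3/4$ and $\|a^\pm\|_0\le\rho$, such that:*

1. *$y^\pm(0:T-1)=Y(f^\pm)$;*
2. *$y^+(T:\tau)=y^-(T:\tau)$;*
3. *$\|(x_1^+-x_1^-)(T+1:\tau+1)\|_q\ge\chi_0\sqrt\tau/160$, where $q=2$ if $\mu=1$ and $q=\infty$ if $\mu=2$.*

The third lemma shows that a small memory must forget something.

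**Lemma 4.** *Let $\Phi:[0,1]^{2N}\to\mathbb R^N$ be continuous and $\Psi:[0,1]^{2N}\to\{0,1\}^N$ arbitrary. Then some $\beta^+,\beta^-$ with $\|\beta^+-\beta^-\|_\infty>1/(20N)$ have the same image under both maps.*

*Proof (Theorem 1).* Put
$$T=\lceil13N/\Delta\rceil,\qquad L=2NT,\qquad\epsilon=9\kappa\sqrt{1+\ln M}.$$
These numbers and $\chi_0$ are independent of $\tau$. Choose $\tau\ge200TL$ so large that $\chi_0\sqrt\tau/400\ge K\epsilon$.

*Step 1: an accurate estimator exists.* If $y_{\mathcal K}$ vanishes on $[0,t-1]$, the filter of Lemma 2 outputs zero on $[0,t]$. Its error is then $x(0:t)$, so $\Gamma\le\kappa$ for $\Sigma_\tau$.

Impulse responses of strictly stable systems depend continuously on $(A,B,C,D)$ in $\|\cdot\|_\Sigma$. The same finitely many filters therefore give $\Gamma\le2\kappa$ on a neighborhood of $\Sigma_\tau$. On a small enough neighborhood, $A$ stays strictly stable and $D$ keeps full row rank. Theorem 2 then provides an $\epsilon$-resilient estimator.

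*Step 2: two pasts are confused.* View $\beta\in[0,1]^{2N}$ as a vector of complex numbers $(\beta_S)_{S\in\mathcal G}$. Define
$$f_\beta(t)=\operatorname{Re}\sum_{S\in\mathcal G}\beta_Se^{\mathrm i\theta_St}\qquad(0\le t<T),$$
and $f_\beta(t)=0$ afterwards. These signals and their pairwise differences have $\ell_1$ norm at most $L$.

Take an estimator with memory $(N,N)$. Apply Lemma 4 to the maps $\beta\mapsto\Phi_T(Y(f_\beta))$ and $\beta\mapsto\Psi_T(Y(f_\beta))$. It gives two records that leave the same memory at time $T$.

Write $f^\pm=f_{\beta^\pm}$ and $\beta=\beta^+-\beta^-$. Choose $S$ to maximize $|\beta_S|$, so that $|\beta_S|>1/(20N)$. Expanding $Z_S(f^+-f^-)$ gives the term $T\beta_S/2$ and $2N-1$ geometric sums with coefficients of modulus at most $|\beta_S|/2$. Each of their frequencies $\omega$ satisfies $\Delta\le|\omega|\le\pi/3$ or $2\pi/3\le|\omega|\le4\pi/3$. Each sum is thus at most $1/|\sin(\omega/2)|\le\pi/\Delta$ in modulus. Hence
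$$|Z_S(f^+-f^-)|\ge|\beta_S|\Big(\frac T2-\frac{\pi N}\Delta\Big)\ge\frac{T|\beta_S|}4>\frac17 .$$

*Step 3: the error is large.* Consider the two runs of Lemma 3. The estimator has the same memory at time $T$ in both, and it receives the same data on $[T,\tau]$. It therefore gives the same estimates on $[T+1,\tau+1]$. By the triangle inequality, one run has error at least $\chi_0\sqrt\tau/320$.

In setting (ii), this covers all three pairs, because $\|w\|_\infty\le\|w\|_2$ and $\|e\|_2\ge\|e\|_\infty$.

*Step 4: nearby systems.* Let $\mathcal T$ be the matrix of $\Sigma_\tau$ that maps $w(0:\tau)$ to $(Cx+Dw)(0:\tau)$. Let $\mathcal T'$ be the same matrix for a nearby system. Both have full row rank, since their diagonal blocks do. In the nearby system, the disturbance
$$w'=w+(\mathcal T')^\dagger(\mathcal T-\mathcal T')w$$
and the same attack reproduce exactly the same measurements on $[0,\tau]$. Here $\dagger$ denotes the pseudoinverse.

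As the system tends to $\Sigma_\tau$, both $w'$ and the state on $[0,\tau+1]$ converge, uniformly over $\|w\|_2\le3/4$. So, on a neighborhood that does not depend on the estimator, $\|w'\|_2\le1$ and Step 3 gives
$$\gamma\ge\chi_0\sqrt\tau/400\ge K\epsilon .$$
Intersecting this neighborhood with that of Step 1 completes the proof. ∎

### C. Proof of Lemma 2

The state is a strictly causal finite impulse response function of $u$, with coefficients independent of $\tau$. It thus suffices to estimate $u$ causally. First suppose that $\sigma=0$. Let $S$ be the set of $i\le k$ such that both $i$ and $k+i$ lie outside $\mathcal K$. Then $|S|\le\rho$.

*Case $|S|<\rho$.* For each $i\notin S$, some sensor in $\mathcal K$ reads $u_i+v_i$ or $u_i-v_i$. Restriction to these coordinates is injective on $\mathcal U$. A fixed left inverse therefore estimates $u(t)$, with an error that is a fixed linear function of $v(t)$.

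*Case $|S|=\rho$.* The $2\rho$ missing sensors are exactly $S\cup(k+S)$, so every other sensor is available. For $i\notin S$, we obtain $u_i=(y_i+y_{k+i})/2$ exactly.

Write $u=\xi\phi^S+u'$ with $\xi=\ell_0(u)$. The map $u\mapsto u'$ vanishes on the elements of $\mathcal U$ supported on $S$. Hence $u'$ is a fixed linear function of the known entries. Subtracting its contribution from the next sensors gives $P_S\xi$ and, if $\mu=2$, also $Q_S\xi+w^Q$.

If $S$ is admissible, then $\xi=Q_S^{-\mu}(P_S\xi)$ is recovered exactly. By (6), this filter satisfies $\|Q_S^{-\mu}\|_\Sigma\le(2\tau)^\mu$.

Otherwise, $\mu=2$ and $\delta_S\ne0$. Put $R=2rc_S-r^2z^{-1}$, so that $Q_S=1-z^{-1}R$, and define
$$W_P=\frac{R^2}{4r^2\delta_S},\qquad W_Q=1+z^{-1}R-W_PQ_S .$$
Then
$$W_QQ_S+W_PP_S=(1-z^{-2}R^2)+z^{-2}R^2=1 .$$
Thus $W_Q(Q_S\xi+w^Q)+W_P(P_S\xi)$ estimates $\xi$ with error $W_Qw^Q$. The polynomials $W_P,W_Q$ have bounded degree, and their coefficients are bounded uniformly over $r\in[1/2,1]$.

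There are finitely many sets $\mathcal K$. So, for some integer $\kappa_1$ independent of $\tau$, every error map has norm at most $\kappa_1$ and every filter has norm at most $\kappa_1\tau^2$. Take $\kappa=\kappa_1+1$. Restoring the noise $\sigma w^s$ adds at most $\sigma\kappa_1\tau^2\le1$ to the error norm. ∎

### D. Proof of Lemma 3

Define
$$\xi^\pm(t)=\chi r^t(g_\mu*f^\pm)(t),\qquad\text{so that}\qquad(P_S\xi^\pm)(t)=\chi r^tf^\pm(t).$$
In the run labeled $\pm$, set $w^s=0$, and for $0\le t\le\tau$ set
$$u=\xi^\pm\phi^S,\qquad w^u=\frac u{2\tau},\qquad v(t)=\begin{cases}\pm u(t),&t<T,\\0,&t\ge T.\end{cases}$$
Take $w^Q=-Q_S\xi^\pm$ if $\mu=2$, and $w^Q=0$ if $\mu=1$. All disturbances and attacks vanish after time $\tau$.

*Size of the disturbance.* We have $|\xi^\pm(t)|\le2\chi L(t+1)^{\mu-1}$. If $\mu=2$, we also have $|(Q_S\xi^\pm)(t)|\le2\chi L$. The definition of $\chi$ then gives
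$$\begin{aligned}
\|v\|_2&\le2\chi L\Lambda T^{3/2}\le\tfrac14,\\
\|w^u\|_2&\le\chi L\Lambda(\tau+1)^{\mu-1/2}/\tau\le\tfrac12,\\
\|w^Q\|_2&\le2\chi_0L\sqrt{(\tau+1)/\tau}\le\tfrac12 .
\end{aligned}$$
Hence $\|w^\pm\|_2\le3/4$.

*The attacks.* By (5), the two sensor blocks read as follows before the attack.

| Run | Block 1, $t<T$ | Block 2, $t<T$ | Both blocks, $T\le t\le\tau$ |
|---|---|---|---|
| $+$ | $2\xi^+\phi^S$ | $0$ | $\xi^+\phi^S$ |
| $-$ | $0$ | $2\xi^-\phi^S$ | $\xi^-\phi^S$ |

In run $+$, attack the sensors $S$ of block 1. Make that block read $0$ before time $T$ and $\xi^-\phi^S$ from then on.

In run $-$, attack the sensors $k+S$ of block 2. Make that block read $0$ before time $T$ and $\xi^+\phi^S$ from then on.

In both runs, the blocks now read zero before $T$ and $(\xi^-\phi^S,\xi^+\phi^S)$ on $[T,\tau]$. Sensor $2k+1$ reads $\chi r^tf^\pm(t)$, which vanishes for $t\ge T$. All other sensors read zero. This proves claims 1 and 2.

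*Separation of the states.* Write $f=f^+-f^-$, $Z=Z_S(f)$, and $\theta=\theta_S$. For $t\le\tau$, we have $r^t\ge1/4$ and
$$x_1^+(t+1)-x_1^-(t+1)=\chi r^t(g_\mu*f)(t).$$
Since $|\cos\theta|\le1/2$, every real $\psi$ satisfies
$$\cos^2\psi+\cos^2(\psi+\theta)=1+\cos\theta\cos(2\psi+\theta)\ge\tfrac12.\tag{7}$$

Let $\mu=1$. For $t\ge T$, equation (6) gives
$$(g_1*f)(t)=\operatorname{Im}\big(e^{\mathrm i(t+1)\theta}Z\big)/\sin\theta .$$
By (7), any two consecutive values have squares summing to at least $|Z|^2/2\ge1/98$. The interval $[T,\tau]$ contains at least $\tau/4$ disjoint pairs of consecutive times. The two-norm in claim 3 is therefore at least
$$\frac{\chi_0}4\sqrt{\frac\tau{392}}\ge\frac{\chi_0\sqrt\tau}{80}.$$

Let $\mu=2$. For $t\ge T$, equation (6) gives
$$(g_2*f)(t)=-\frac t{2\sin^2\theta}\operatorname{Re}\big(e^{\mathrm i(t+2)\theta}Z\big)+E(t),\qquad|E(t)|\le\tfrac23(T+2)L\le2TL .$$
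By (7), the real part has modulus at least $1/14$ at one of the times $t=\tau-1$ and $t=\tau$. At that time,
$$|(g_2*f)(t)|\ge\frac{\tau-1}{28}-\frac\tau{100}\ge\frac\tau{40}.$$
Multiplying by $\chi r^t\ge\chi_0/(4\sqrt\tau)$ proves claim 3. ∎

### E. Proof of Lemma 4

Let $h=1/(20N)$. Let $\Theta:\mathbb R^{2N}\to(0,1)^{2N}$ apply the normal distribution function to each coordinate, as in [15]. It sends $\mathbb G_{2N}$ to Lebesgue measure and is $1/2$-Lipschitz in each coordinate. Let $\mathcal Z$ be the fiber of $\Phi\circ\Theta$ given by Lemma 1.

Suppose the claim fails. Then $\Psi$ splits $\Theta(\mathcal Z)$ into at most $2^N$ sets, each contained in a cube of side $h$. So $\Theta(\mathcal Z+h\mathbb B^{2N})$ is covered by $2^N$ cubes of side $2h$, and
$$\mathbb G_{2N}(\mathcal Z+h\mathbb B^{2N})\le(8h^2)^N .$$
On the other hand, $h\mathbb B^N$ contains the cube $[-h/\sqrt N,h/\sqrt N]^N$. The normal density exceeds $1/3$ on this interval, so
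$$\mathbb G_N(h\mathbb B^N)\ge\Big(\frac{2h}{3\sqrt N}\Big)^N .$$
Lemma 1 now gives $h\ge1/(12\sqrt N)$, a contradiction. ∎

## VI. Examples

*(i) A numerical instance.* Take $m=101$, $\rho=10$, and $n=3$. One observer per sensor uses at most $303$ states. Theorem 1 shows that any fixed guarantee on $\gamma/\gamma^*$ in $\mathcal H_\infty$ needs more than $\binom{50}{10}>10^{10}$ states or bits.

*(ii) Systems with short descriptions.* In setting (i), Cramer's rule bounds $\kappa$ and $\Lambda$ by $2^{\mathrm{poly}(m)}$, and $\Delta=2^{-k-1}$. We may thus take $\tau\le K^22^{\mathrm{poly}(m)}$. The entries of $\Sigma_\tau$ are then rational numbers with $\mathrm{poly}(m,\log K)$ bits, even for $K=2^m$.

The same holds for all three criteria with $\mu=2$, $m=4\rho+2$, and $N=2^\rho$. Use the $2\rho$ nodes $\pm2^{-j-1}$, $1\le j\le\rho$, and put $\nu=\sum_{j=1}^\rho4^{-j-1}$. Every choice of one sign for each $j$ gives an admissible set, and these sets have distinct sums.

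An exponentially long experiment is unavoidable, since storing the whole record up to time $T$ takes only $mT$ numbers.

*(iii) Independent sensor noise.* The correlation between sensor noises in (5) is inessential. Store $(w^u,v,w^Q)$ in $2k+1$ additional states, and use these delayed values in (5). Then $D=[\,0\ \ \sigma I\,]$, and $w^s$ does not enter the state equation. Estimating the new states by zero adds at most $2k+1$ to $\kappa$, and the runs of Lemma 3 are delayed by one step. The same lower bounds follow with $n\le m+9$.

## VII. Conclusion

Under sparse sensor attacks, bounded error is possible with little memory, but nearly optimal error in general is not. A bank of about $\binom m\rho$ observers is sufficient in $\mathcal H_2$ and $\mathcal H_\infty$. Exponential memory is necessary in all three criteria, even for plants of constant order.

The hard systems form an open set, but they have very lightly damped zeros, and we do not claim that they are typical. The exact exponent for $\rho$ proportional to $m$ remains open, as does a matching upper bound for $\ell_1$. We also do not know whether polynomial memory suffices when the error is compared with (3) after removing substantially more than $2\rho$ sensors.

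## Appendix A: Proof of Theorem 2

*Lower bound.* Take $t$, $\mathcal K$, and $w$ as in (3), and let $y^0=Cx+Dw$. Split the other sensors into sets $\mathcal A^+,\mathcal A^-$ of size $\rho$. Compare $w$, with attack $-2y^0$ on $\mathcal A^+$, and $-w$, with attack $2y^0$ on $\mathcal A^-$. The measurements agree on $[0,t-1]$, and the states differ by $2x$. Hence $\gamma^*\ge\|x(0:t)\|_q$.

*Claim 1.* Call $w$ an *explanation* for $\mathcal I$ at time $t$ if it produces $y_{\mathcal I}(0:t-1)$ without attack. Some set of $m-\rho$ sensors is unattacked, and any two sets of this size share at least $m-2\rho$ sensors. So any explanation with $\|w\|_p\le1$ has a state $x'$ that satisfies
$$\|(x-x')(0:t)\|_q\le2\Gamma,\tag{8}$$
where $x$ is the true state. Such an explanation exists, and outputting $x'(t)$ proves claim 1.

*The local filters.* Let $p=2$ and fix $\mathcal I$. Explanations always exist because $D_{\mathcal I}$ has full row rank. Let $\lambda=0$, or let $q=2$ and $\lambda=(2\Gamma)^{-2}$. If $\Gamma=0$, the filter with $\lambda=0$ is already exact by (8), and we use it instead.

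Define $\hat x_\lambda(t)$ recursively as the terminal state of the explanation that minimizes
$$V_t(w)=\|w(0:t-1)\|_2^2-\lambda\sum_{s<t}|x(s)-\hat x_\lambda(s)|^2 ,$$
where $x$ now denotes the state generated by $w$. Let $J_\lambda(t)$ be the minimum.

The difference $\tilde w$ of two explanations has zero output on $\mathcal I$. Its state $\tilde x$ therefore satisfies $\lambda\|\tilde x(0:t)\|_2^2\le\frac14\|\tilde w\|_2^2$. Thus $V_t$ is strictly convex on the explanations. Expanding around the minimizer gives
$$V_t(w)=J_\lambda(t)+\|\tilde w\|_2^2-\lambda\sum_{s<t}|\tilde x(s)|^2\ \ge\ J_\lambda(t)+\lambda|x(t)-\hat x_\lambda(t)|^2 .\tag{9}$$
It follows that $V_{t+1}(w)\ge J_\lambda(t)$, so $J_\lambda$ is nondecreasing and nonnegative. For $\lambda>0$, every explanation then satisfies
$$\|(x-\hat x_\lambda)(0:t)\|_2\le2\Gamma\|w\|_2 .\tag{10}$$

The quadratic form in (9) and the range of $\tilde w$ do not depend on the data. The next minimization, over $\tilde w$ and $w(t)$, therefore involves the data only through the residual $y_{\mathcal I}(t)-C_{\mathcal I}\hat x_\lambda(t)$. Consequently, $\hat x_\lambda(t+1)-A\hat x_\lambda(t)$ is linear in this residual, and $J_\lambda(t+1)-J_\lambda(t)$ is quadratic in it.

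These are the Kalman and central $\mathcal H_\infty$ predictors, with $J^{\mathcal I}=J_0$. Storing $(\hat x_0,J_0)$, and also $\hat x_\lambda$ when $q=2$, gives the stated memory. Claim 2 follows from (8).

*Claim 3.* Let $\hat x^{\mathcal I}$ be the $\mathcal H_\infty$ estimate, and let $x$ again be the true state. If $\mathcal I$ is valid at time $t$, apply (8) and (10) to its least-energy explanation. This gives
$$\|(x-\hat x^{\mathcal I})(0:t)\|_2\le4\Gamma .$$
The family of valid sets shrinks over time and is never empty. Order the sets as $\mathcal I_1,\dots,\mathcal I_M$ so that the valid ones always form an initial segment. While $\mathcal I_j$ is valid, at least $j$ sets are valid. By convexity,
$$\|e\|_2^2\le\sum_{j=1}^M\frac1j\sum_{t:\ \mathcal I_j\text{ valid}}|x(t)-\hat x^{\mathcal I_j}(t)|^2\le16\Gamma^2(1+\ln M).\qquad∎$$

## Appendix B: Proof of Proposition 1

For $S\in\mathcal G$, let $f_S$ be the coefficient sequence of
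$$\prod_{S'\in\mathcal G\setminus\{S\}}(1-2c_{S'}z^{-1}+z^{-2})^\mu ,$$
scaled so that $|Z_S(f_S)|=1$. This is possible because the $c_S$ are distinct. Put $T=4N$ and $L=\sum_S\|f_S\|_1\ge1$. Keep $\epsilon$ as in Section V-B, and choose $\tau\ge200TL$ with $\chi_0\sqrt\tau/160\ge8K\epsilon$. By Step 1, $\Sigma_\tau$ has an $\epsilon$-resilient estimator.

For $\beta\in\{0,1\}^{\mathcal G}$, let $f_\beta=\sum_S\beta_Sf_S$. Given $S$, obtain $f^+$ and $f^-$ by setting $\beta_S$ to $1$ and to $0$, and apply Lemma 3. One of the two runs has past $Y(f_\beta)$.

For $S'\ne S$, the polynomial $f_{S'}$ is divisible by $(1-2c_Sz^{-1}+z^{-2})^\mu$. It therefore contributes nothing to $\xi^\pm(t)$ for $t\ge T$. So the later measurements and the two candidate trajectories of $x_1$ depend only on $S$.

A decoder that knows $S$, the seed, and the memory at time $T$ can now continue the estimator and select the nearer candidate. If all expected errors were below $K\epsilon$, Markov's inequality would show that this recovers $\beta_S$ with probability at least $3/4$. For uniformly random $\beta$, the bits $\beta_S$ are independent of each other and of the seed. Fano's inequality then gives
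$$b\ge N\big(1-H(1/4)\big)>N/6,$$
where $H$ is the binary entropy. This contradicts $b\le N/6$. ∎

## References

[1] H. Fawzi, P. Tabuada, and S. Diggavi, "Secure estimation and control for cyber-physical systems under adversarial attacks," *IEEE Trans. Autom. Control*, vol. 59, 2014.

[2] Y. Nakahira and Y. Mo, "Attack-resilient $\mathcal H_2$, $\mathcal H_\infty$, and $\ell_1$ state estimator," arXiv:1803.07053, 2018.

[3] M. S. Chong, M. Wakaiki, and J. P. Hespanha, "Observability of linear systems under adversarial attacks," in *Proc. American Control Conf.*, 2015.

[4] S. Mishra, Y. Shoukry, N. Karamchandani, S. Diggavi, and P. Tabuada, "Secure state estimation against sensor attacks in the presence of noise," arXiv:1510.02462, 2015.

[5] O. Kjellqvist and A. Rantzer, "Minimax adaptive estimation for finite sets of linear systems," arXiv:2103.02479, 2021.

[6] Y. Shoukry et al., "SMT-based observer design for cyber-physical systems under sensor attacks," *ACM Trans. Cyber-Phys. Syst.*, vol. 2, 2018.

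[7] C. Lee, H. Shim, and Y. Eun, "On redundant observability: From security index to attack detection and resilient state estimation," arXiv:1805.02640, 2018.

[8] X. Liu, Y. Mo, and E. Garone, "Local decomposition of Kalman filters and its application for secure state estimation," *IEEE Trans. Autom. Control*, vol. 66, 2021.

[9] M. Pajic, I. Lee, and G. J. Pappas, "Attack-resilient state estimation for noisy dynamical systems," *IEEE Trans. Control Netw. Syst.*, vol. 4, 2017.

[10] Y. Mao, A. Mitra, S. Sundaram, and P. Tabuada, "On the computational complexity of the secure state-reconstruction problem," arXiv:2101.01827, 2021.

[11] S. Kudria and J. Luo, "Hardness of unique shortest vectors and bounded distance decoding," arXiv:2611.09497, 2026.

[12] E. Kushilevitz and N. Nisan, *Communication Complexity*. Cambridge Univ. Press, 1997.

[13] R. A. DeVore, R. Howard, and C. Micchelli, "Optimal nonlinear approximation," *Manuscripta Math.*, vol. 63, 1989.

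[14] M. Gromov, "Isoperimetry of waists and concentration of maps," *Geom. Funct. Anal.*, vol. 13, 2003.

[15] B. Klartag, "Convex geometry and waist inequalities," arXiv:1608.04121, 2016.

[16] B. Hassibi, A. H. Sayed, and T. Kailath, *Indefinite-Quadratic Estimation and Control*. SIAM, 1999.

[17] C. A. Micchelli and T. J. Rivlin, "A survey of optimal recovery," in *Optimal Estimation in Approximation Theory*. Plenum, 1977.
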